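\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\conv}{conv}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\DC}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title[Minimal Sobolev regularity and integral Menger curvature]
{Minimal Sobolev regularity implying finiteness of integral Menger curvature}
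\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For all $p>0$, $0\le\alpha\le1$ and $\min(m,n-m)<q\le\infty$ we decide whether
  every compact $m$-dimensional manifold of class $W^{1+\alpha,q}$ in $\R^n$ has
  finite integral Menger curvature with exponent $p$. All borderline cases are
  included, and the manifolds need not be $C^1$, Lipschitz or Ahlfors regular. The
  H\"older threshold of Kolasi\'nski and Szuma\'nska is the case $q=\infty$. Below
  $C^1$ new thresholds appear, and they depend on the codimension. For example, for
  $p>2$ all graphs of $W^{2-2/p,p}$ functions on an interval have finite energy if
  and only if $p\ge5/2$, and for $p=2$ all $W^{1,q}$ graphs do if and only if $q\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

Integral Menger curvature measures how far a set is from being flat by integrating,
over all simplices with vertices on the set, a quantity which scales like a
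curvature. No derivatives enter the definition, so one may ask how little regularity
makes the integral finite. We study this question for Sobolev manifolds, including
those described by functions with unbounded gradient.

Let $1\le m<n$ and $p>0$. For a compact set $\Sigma\subseteq\R^n$ put
\[
  \E_p(\Sigma)=\int_{\Sigma^{m+2}}\DC^p\,d(\HM^m)^{m+2},\qquad
  \DC(X_0,\dots,X_{m+1})=
  \frac{\HM^{m+1}(\conv\{X_0,\dots,X_{m+1}\})}{\diam\{X_0,\dots,X_{m+1}\}^{m+2}} .
\]
For $m=1$ we also consider the classical energy
\[
  \M_p(\Sigma)=\int_{\Sigma^3}R(X,Y,Z)^{-p}\,d(\HM^1)^3 ,
\]
where $R$ is the circumradius. Note that $R^{-1}\ge4\DC$.

Kolasi\'nski and Szuma\'nska \cite{KS} proved that for $p>m(m+1)$ these energies are
finite on compact $C^{1,\alpha}$ manifolds if $\alpha>1-m(m+1)/p$, and may be infinite
if $\alpha=1-m(m+1)/p$. We replace $C^{1,\alpha}$ by $W^{1+\alpha,q}$, that is, we
consider manifolds which are locally graphs of continuous functions of this class
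(Definition~\ref{def:mfld}). Throughout the paper
\[
  k=\min(m,n-m),\qquad \tau=p-m(m+1),\qquad s=\frac\tau p,\qquad
  \gamma=\frac mq-\alpha ,
\]
and for $\gamma\ge0$ we define $q^\sharp$ by
$\frac1{q^\sharp}=\min\{\frac\gamma m,\frac1{(1+\alpha)q}\}$. Four conditions play a role:
\begin{gather}
  \alpha>s\quad\text{or}\quad(\alpha,q)=(s,p), \label{c1}\\
  \alpha-\frac mq\ge s-\frac mp, \label{c2}\\
  \frac{\tau}{\alpha q}+\frac{k-1}{q^\sharp}\le1, \label{c3}\\
  \tau+\frac{k(m+2)}{1+\alpha}\,\gamma\le m. \label{c4}
\end{gather}

\begin{thm*}
  Let $p>0$, $0\le\alpha\le1$ and $k<q\le\infty$. The energy $\E_p$ is finite on every
  compact $m$-dimensional manifold of class $W^{1+\alpha,q}$ in $\R^n$ if and only if
  one of the following holds.
  \begin{enumerate}[\rm(I)]
  \item $\gamma<0$, and \eqref{c1}, \eqref{c2} are satisfied.
  \item $\gamma\ge0$, $\alpha>0$, and \eqref{c1}, \eqref{c3}, \eqref{c4} are satisfied,
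    with strict inequality in \eqref{c3} if $\gamma=0$ and $k\ge2$.
  \item $\alpha=0$, and either $\tau<0$ and \eqref{c4} is satisfied, or $\tau=0$ and
    $q\ge k(m+2)+1$.
  \end{enumerate}
  For $m=1$ the same is true of $\M_p$.
\end{thm*}

For $q=\infty$ and $\tau>0$ this is the theorem of \cite{KS}. The strongest earlier
improvement of that theorem known to us is due to Blatt \cite{Bl} for curves and to
Blatt and Kolasi\'nski \cite{BK} in general: for $p>m(m+1)$, a compact manifold
\emph{of class $C^1$} has finite energy $\E_p$ if and only if it is of class
$W^{1+s,p}$. In case (I) the manifolds are $C^1$ and, for $\tau>0$, the conditions
express the local embedding $W^{1+\alpha,q}\subseteq W^{1+s,p}$. So this case is
essentially contained in \cite{Bl,BK}. The new cases are (II) and (III), where the
answer is no longer given by an embedding. Condition \eqref{c4} appears because a
steep graph can pass many times through one ball. The term $(k-1)/q^\sharp$ in
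\eqref{c3} appears because steep components of a function stretch the ripples of another
component.

The proof of finiteness in \cite{BK} uses a bound on the gradient, which follows from
$W^{1+s,p}$ regularity only if $p>m(m+2)$. Taking $(\alpha,q)=(s,p)$, we find exactly
when the $C^1$ assumption can be removed from this half of their theorem.

\begin{cor*}
  Let $p>m(m+1)$. All compact $m$-dimensional manifolds of class $W^{1+s,p}$ in $\R^n$
  have finite energy $\E_p$ if and only if
  \[
    m=1\text{ and }p\ge\tfrac52,\qquad\text{or}\qquad
    m\ge2\text{ and }n=m+1,\qquad\text{or}\qquad p>m(m+2).
  \]
  In the first two cases every continuous, compactly supported
  $f\in W^{1+s,p}(\R^m,\R^{n-m})$ satisfies
  \begin{equation}\label{eq:global}
    \E_p(\graph f)\le C(m,n,p)\iint\frac{|Df(x)-Df(y)|^p}{|x-y|^{m+sp}}\,dx\,dy .
  \end{equation}
  For $m=1$ the same is true of $\M_p$.
\end{cor*}

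For curves and hypersurfaces the standing assumption $q>k$ just says $q>1$. In general
it is the usual condition under which $W^{1,q}$ graphs obey the area formula. For
$k\ge2$ the Theorem becomes false if $k$ is replaced in this assumption by any smaller
number (Remark~\ref{rem:small-q}). We do not determine the thresholds for $q\le k$.

The opposite implication, from finite energy to regularity, is studied for $p>m(m+2)$
in \cite{SSvdM,Ko} and recently in \cite{DV}. D\k{a}browski \cite{Dab} characterized
$W^{1+s,p}$, without a gradient bound, by a Menger-type energy of functions. There the
measure and the diameters are taken in the domain and not on the graph, so the two
effects just described do not arise.

The jump in (III) at $\tau=0$, from $q\ge k(m+2)$ to $q\ge k(m+2)+1$, is related to
Murai's bound $C(1+\|f'\|_\infty)^{1/2}$ for the Cauchy integral on a Lipschitz graph
\cite{Mu}. Our example for this case follows the idea of the Garnett-type construction
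by which David \cite{Dav} showed that bound to be sharp.

In \S\ref{sec:prelim} we bound the energy by a flatness term and a density term; see
\cite{LW} for multiscale estimates of this kind in the Ahlfors regular case. The main
step is the estimate of the density term in \S\ref{sec:frac}. Case (III) is treated in
\S\ref{sec:zero}, and the necessity of all the conditions in \S\ref{sec:ex}.

\begin{rem}
  Positive constants $C$ and $c$ are not the same at each occurrence. They depend only
  on the dimensions and the exponents, except in the proofs of
  Theorems~\ref{thm:frac} and~\ref{thm:zero}, where they may depend on the manifold.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

Components of vectors carry upper indices, $\Ball(x,r)$ is a closed ball, and $M$ is the
uncentered maximal operator over cubes. We write $\sigma=1+\alpha$. For $0<\alpha<1$ let
\[
  [h]_{\alpha,q}=\Big(\iint\frac{|h(x)-h(y)|^q}{|x-y|^{m+\alpha q}}\,dx\,dy\Big)^{1/q},
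\]
which means the H\"older seminorm if $q=\infty$. Let $[h]_{0,q}=\|h\|_q$ and
$[h]_{1,q}=\|Dh\|_q$. The space $W^{1+\alpha,q}$ consists of those $f\in W^{1,q}$ for
which $[Df]_{\alpha,q}<\infty$.

\begin{defin}\label{def:mfld}
  A compact set $\Sigma\subseteq\R^n$ is an \emph{$m$-dimensional manifold of class
  $W^{1+\alpha,q}$} if near each of its points it coincides, after a rigid motion, with
  the graph of a continuous, compactly supported $f\in W^{1+\alpha,q}(\R^m,\R^{n-m})$.
\end{defin}

Until the end of \S\ref{sec:zero} we fix such an $f$, with $q>k$, and put
$F(x)=(x,f(x))$. Let $A_1(x)\ge\dots\ge A_k(x)\ge1$ be the $k$ largest singular values
of $DF(x)$. The remaining ones equal $1$, so the Jacobian of $F$ is $J=A_1\cdots A_k$.
Since $q>k$, the function $J$ is locally integrable and
\[
  \HM^m(F(E))=\int_EJ\,dx\qquad\text{for all measurable }E\subseteq\R^m ;
\]
see \cite{MM} if $k=m$ and \cite[Theorem 1.2]{MSZ} if $k=n-m$.

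To treat both energies at once, we let $\kappa$ stand for $\DC$ or, if $m=1$, for either
of $\DC$ and $R^{-1}$. The corresponding energy with exponent $p$ is denoted by $\E$. On
tuples of diameter $d$ we have $\kappa\le2/d$. By the Lebesgue number lemma, finiteness
of $\E(\Sigma)$ therefore reduces to the statement
\begin{equation}\label{eq:goal}
  \E(F(U))<\infty\qquad\text{for measurable $U$ with }\diam F(U)\le1/8 .
\end{equation}
We may and do assume that $U$ is contained in the set $G$ of Lebesgue points of $Df$.

For $x\in G$ put
\[
  \omega(x,r)=\sup_{0<\rho\le r}\fint_{\Ball(x,\rho)}|Df-Df(x)|,\qquad
  g(x)=\sup_{r>0}r^{-\alpha}\omega(x,r).
\]
Sums over $r$ always run over dyadic numbers $r\in2^{\Z}$. The next lemma collects
pointwise estimates of a well known type (cf.\ \cite{BH}).

\begin{lem}\label{lem:point}
  If $x,y\in G$ and $0<|x-y|\le r$, then
  \begin{equation}\label{eq:two}
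    |Df(x)-Df(y)|+\frac{|f(y)-f(x)-Df(x)(y-x)|}{|y-x|}
    \le C\big(\omega(x,r)+\omega(y,r)\big).
  \end{equation}
  If $\alpha>0$, then $\|g\|_q\le C[Df]_{\alpha,q}$ and
  $|Df|^\sigma\le C\|f\|_\infty^\alpha\,g$. If $0<\alpha<1$ and $q<\infty$, then
  \begin{equation}\label{eq:omega}
    \sum_rr^{-\alpha q}\int\omega(x,r)^q\,dx\le C[Df]_{\alpha,q}^q .
  \end{equation}
\end{lem}

\begin{proof}
  The function $T_x(z)=f(z)-f(x)-Df(x)(z-x)$ is continuous and vanishes at $x$. Summing
  the Poincar\'e inequalities on the balls $\Ball(x,2^{-i}\rho)$ we get
  \begin{equation}\label{eq:poinc}
    \fint_{\Ball(x,\rho)}|T_x|\le C\rho\,\omega(x,\rho).
  \end{equation}
  Take $\rho=|x-y|$. On $\Ball(\frac{x+y}2,\frac\rho2)$ the affine map $T_x-T_y$ has mean
  modulus at most $C\rho(\omega(x,r)+\omega(y,r))$. This bounds its derivative and its
  value at $y$, and gives \eqref{eq:two}. By \eqref{eq:poinc} we also have
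  $\rho|Df(x)|\le C(\|f\|_\infty+g(x)\rho^\sigma)$ for all $\rho$, whence the bound on
  $|Df|^\sigma$.

  For $0<\alpha<1$ and $q<\infty$, Jensen's inequality gives
  \[
    \omega(x,r)^q\le C\int_{\Ball(x,r)}\frac{|Df(y)-Df(x)|^q}{|y-x|^m}\,dy .
  \]
  This implies \eqref{eq:omega} and hence the bound on $\|g\|_q$. That bound is obvious
  for $q=\infty$. For $\alpha=1$ it follows from $g\le CM|D^2f|$, which is proved like
  \eqref{eq:poinc}.
\end{proof}

We shall use the following fact (cf.\ \cite[\S4]{KS}): if $m+2$ points form a set of
diameter $d$ and lie within distance $\eps d$ of an affine $m$-plane, then
\begin{equation}\label{eq:wedge}
  \DC\le C\eps/d .
\end{equation}
Indeed, split each factor of $(X_1-X_0)\wedge\dots\wedge(X_{m+1}-X_0)$ into its
tangential and normal parts. The product of the tangential parts vanishes.

The next lemma shows that steepness makes a graph flatter. Put
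\[
  b(x,r)=\min\{1,\omega(x,r)/A_k(x)\}.
\]

\begin{lem}\label{lem:curv}
  Let $x_0,\dots,x_{m+1}\in G$ be distinct, and let the points $X_i=F(x_i)$ form a set of
  diameter $d\le r$. Then $\kappa(X_0,\dots,X_{m+1})\le Cd^{-1}\max_ib(x_i,r)$.
\end{lem}

\begin{proof}
  We may assume that $\eps=\max_ib(x_i,r)$ is small. Let $A=A_k(x_0)$. Singular values are
  $1$-Lipschitz functions of a matrix, so \eqref{eq:two} gives $A_k(x_i)\le2A$. Using
  \eqref{eq:two} again, we write any edge $v=X_i-X_j$ as
  \[
    v=DF(x_0)h+(0,z),\qquad h=x_i-x_j,\quad |z|\le C\eps A|h| .
  \]
  We claim that $\dist(v,V)\le C\eps|v|$, where $V$ is the image of $DF(x_0)$. If $k=m$,
  then $|v|\ge A|h|-|z|\ge A|h|/2$ and $\dist(v,V)\le|z|$. If $k=n-m$, then every unit
  normal to $V$ has the form $(-Df(x_0)^Tw,w)$ with
  $1=|w|^2+|Df(x_0)^Tw|^2\ge A^2|w|^2$. Hence
  $\dist(v,V)\le|z|/A\le C\eps|h|\le C\eps|v|$. This proves the claim.

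  For $\kappa=\DC$ we now apply \eqref{eq:wedge}. For $\kappa=R^{-1}$ we use
  $R^{-1}=2d^{-1}\sin\vartheta$, where $\vartheta$ is the angle opposite the longest side.
\end{proof}

Let $\BB_r$ be the family of closed balls in $\R^n$ of diameter $r$ centered at the points
of $\frac r{2\sqrt n}\Z^n$. It has bounded overlap, and every set of diameter at most
$r/4$ lies in one of its members. For $Q\in\BB_r$ define the density
\[
  \Theta(Q)=r^{-m}\int_{U\cap F^{-1}(Q)}J\,dx .
\]

\begin{lem}\label{lem:split}
  For any measurable $U\subseteq G$ and $\Lambda\ge1$ we have
  $\E(F(U))\le C\Lambda^{m+1}S_1+CS_2$, where
  \[
    S_1=\sum_rr^{-\tau}\int_Ub(x,r)^pJ(x)\,dx,\qquad
    S_2=\sum_r\ \sum_{Q\in\BB_r,\ \Theta(Q)>\Lambda}r^{m-\tau}\Theta(Q)^{m+2}.
  \]
  If $\diam F(U)\le1/8$, the sums may be restricted to $r\le1$.
\end{lem}

\begin{proof}
  A tuple with diameter in $(r/8,r/4]$ lies in some $Q\in\BB_r$. By Lemma~\ref{lem:curv}
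  the tuples of this size in $Q$ contribute at most
  $Cr^{-\tau}\Theta(Q)^{m+1}\int_{U\cap F^{-1}(Q)}b^pJ$. Sum over $Q$ and $r$, using $b\le1$
  when $\Theta(Q)>\Lambda$.
\end{proof}

\section{Finite integral curvature of $W^{1+\alpha,q}$ manifolds for $\alpha>0$}
\label{sec:frac}

\begin{thm}\label{thm:frac}
  In cases {\rm(I)} and {\rm(II)} every compact manifold of class $W^{1+\alpha,q}$ has
  finite energy $\E$.
\end{thm}

Throughout this section $\alpha>0$, and we remove from $G$ the null set where $g=\infty$.
To estimate $S_2$ we count the sheets of the graph in a ball. For $x\in G$ and a scale $r$
put
\[
  u=g(x)r^\alpha,\qquad B=u^{1/\sigma},\qquad
  \theta_i=\min\big\{A_i,\ \max\{1,(u/A_i)^{1/\alpha}\}\big\},\quad i=1,\dots,k .
\]
The derivative needs a distance of order $(A_i/g)^{1/\alpha}$ to change by $A_i$. Thus one
may think of $(u/A_i)^{1/\alpha}$ as the number of folds in the $i$-th direction which fit
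into the length $r$. The following lemma makes this precise. It is in the spirit of the
quantitative Sard theory of \cite{YC}, but no uniform bound on $g$ is assumed.

\begin{lem}\label{lem:count}
  Let $t_1,\dots,t_k\ge1$. Let $E\subseteq G$ be measurable, with $\diam F(E)\le r$ and
  $\theta_i\le t_i$ on $E$ for all $i$. Then $\int_EJ\le Cr^mt_1\cdots t_k$.
\end{lem}

\begin{proof}
  Splitting $E$, we may assume that for some $j\in\{0,\dots,k\}$ the inequality
  $A_i>\max\{2,B\}$ holds on $E$ exactly for $i\le j$. If $A_i\le B$, then $\theta_i=A_i$.
  If $A_i>B$, then $\theta_i\ge(u/A_i)^{1/\alpha}$. Therefore
  \begin{equation}\label{eq:ti}
    A_i\le2t_i\quad\text{for }i>j,\qquad\qquad
    g\cdot(r/t_i)^\alpha\le A_i\quad\text{for }i\le j .
  \end{equation}
  It suffices to deduce from the second inequality that
  $\int_EA_1\cdots A_j\le Cr^mt_1\cdots t_j$. This is trivial for $j=0$, so let $j\ge1$.
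  Replacing $t_i$ by $\min\{t_i,\dots,t_j\}$ preserves that inequality, so we assume
  $t_1\le\dots\le t_j$.

  For $i\le j$ the $i$-th singular value of $Df$ is $(A_i^2-1)^{1/2}\ge A_i/2$. Hence some
  $j\times j$ minor of $Df$ has modulus at least $cA_1\cdots A_j$. After splitting $E$ again
  and renumbering the coordinates, this is the determinant of
  $H=(\partial_af^l)_{a,l\le j}$ at every point of $E$. The $i$-th singular value of $H$ is
  at most $A_i$ for each $i$, so it is also at least $cA_i$.

  Let $\Pi(x)=(f^1(x),\dots,f^j(x),x^{j+1},\dots,x^m)$. We have $\diam\Pi(E)\le r$, and the
  area formula gives $\int_E|\det H|\le\int\#(E\cap\Pi^{-1}(\zeta))\,d\zeta$. It remains to
  show that each fiber $P=E\cap\Pi^{-1}(\zeta)$, regarded as a subset of $\R^j$, has at most
  $Ct_1\cdots t_j$ points.

  Put $\rho_0=r$ and $\rho_i=\eps r/t_i$, with a small constant $\eps$. Let $1\le i\le j$,
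  let $P'\subseteq P$ have diameter at most $\rho_i$, and fix $x\in P'$. By \eqref{eq:ti} we
  have $\omega(\cdot,\rho_i)\le\eps^\alpha A_i$ on $P'$, so \eqref{eq:two} implies
  $A_i\le2A_i(x)$ on $P'$. Since $f^1,\dots,f^j$ are constant on $P$, for $y,z\in P'$ we get,
  again by \eqref{eq:two},
  \[
    |H(x)(y-z)|\le|f(y)-f(z)-Df(x)(y-z)|\le C\eps^\alpha A_i(x)|y-z| .
  \]
  Let $V\subseteq\R^j$ be spanned by the first $i$ right singular vectors of $H(x)$. The left
  hand side is at least $cA_i(x)|\pi_V(y-z)|$. Hence, for small $\eps$, the projection onto
  the $(j-i)$-dimensional space $V^\perp$ is $2$-bi-Lipschitz on $P'$.

  For $i=j$ this means that $P'$ is a single point. For $i<j$ it means that $P'$ splits into
  at most $C(\rho_i/\rho_{i+1})^{j-i}$ sets of diameter at most $\rho_{i+1}$. The latter is
  trivially true for $i=0$ too. Consequently
  \[
    \#P\le C\prod_{i=0}^{j-1}\Big(\frac{\rho_i}{\rho_{i+1}}\Big)^{j-i}
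    =C\prod_{i=1}^j\frac r{\rho_i}\le Ct_1\cdots t_j . \qedhere
  \]
\end{proof}

If $u>1$, then $1<B<u$ and
\begin{equation}\label{eq:theta}
  \frac{\theta_i}B=
  \begin{cases}
    A_i/B&\text{if }A_i\le B,\\
    (B/A_i)^{1/\alpha}&\text{if }B\le A_i\le u,\\
    1/B&\text{if }A_i\ge u .
  \end{cases}
\end{equation}
In particular $\theta_i\le B$.

\begin{lem}\label{lem:moment}
  Let $t>1$ and $0<a<t-1$. Let $E\subseteq G$ be measurable, with $\diam F(E)\le r$ and
  $u>1$ on $E$. Then
  \[
    r^m\Big(r^{-m}\int_EJ\Big)^t
    \le C\int_EB^{kt}\prod_{i=1}^k\frac{A_i}B\Big(\frac{\theta_i}B\Big)^a\,dx .
  \]
\end{lem}

\begin{proof}
  Write $a=(1-\eps)(t-1)$ and $\phi=B^k\prod_i(\theta_i/B)^{1-\eps}$. The integrand on the
  right is $J\phi^{t-1}$. Fix $T>0$. For a multi-index $l=(l_1,\dots,l_k)$ let $E_l$ be the
  part of $E\cap\{\phi\le T\}$ where $2^{-l_i-1}<\theta_i/B\le2^{-l_i}$ for all $i$. On $E_l$
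  we have
  \[
    B\le B_l:=2\big(T2^{(1-\eps)|l|}\big)^{1/k},\qquad 1\le\theta_i\le2^{-l_i}B_l .
  \]
  Lemma~\ref{lem:count} gives $\int_{E_l}J\le Cr^mT2^{-\eps|l|}$. Summing over $l$, we obtain
  $\int_{E\cap\{\phi\le T\}}J\le C_1r^mT$. Now choose $T$ so that $2C_1r^mT=\int_EJ$. Then
  $\int_EJ\phi^{t-1}\ge\frac12T^{t-1}\int_EJ$, which is the assertion.
\end{proof}

For $Q\in\BB_r$ write $\Theta(Q)=\Theta_0(Q)+\Theta_1(Q)+\Theta_2(Q)$, where the three terms
come from the points at which
\[
  u\le A_k,\qquad u>A_1,\qquad A_k<u\le A_1,
\]
respectively. Note that $\Theta_2=0$ if $k=1$.

\begin{prop}\label{prop:dens}
  We have $\Theta_0(Q)\le C_0=C_0(m,n,\alpha)$. Moreover, for every $w>k$,
  \begin{align}
    \sum_r\sum_{Q\in\BB_r}r^{m-\alpha w}\,\Theta_1(Q)^{\sigma w/k}
    &\le C\int_Ug^w\,dx, \label{eq:d1}\\
    \sum_r\sum_{Q\in\BB_r}r^{m-\alpha(w-k+1)}\,\Theta_2(Q)^{\sigma w/k}
    &\le C\int_UA_1^{k-1}g^{w-k+1}\,dx . \label{eq:d2}
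  \end{align}
\end{prop}

\begin{proof}
  If $u\le A_k$, then all $\theta_i$ equal $1$, so Lemma~\ref{lem:count} bounds $\Theta_0$.

  Let $t=\sigma w/k$. As $w>k$, we can choose $a$ with $\alpha<a<t-1$. Put
  $\nu=\min\{1,a/\alpha-1\}>0$. For $u>1$, formula \eqref{eq:theta} shows that
  \[
    \frac{A_i}B\Big(\frac{\theta_i}B\Big)^a\le
    \begin{cases}
      \min\{A_i/B,B/A_i\}^\nu&\text{if }A_i\le u,\\
      A_i/u&\text{if }A_i\ge u .
    \end{cases}
  \]
  Since $B^{kt}=u^w$, at points where $u>A_k$ the integrand in Lemma~\ref{lem:moment} is at
  most
  \[
    u^w\max\{1,A_1/u\}^{k-1}\,\eta(x,r),\qquad\eta(x,r)=\min\{A_k/B,B/A_k\}^\nu .
  \]
  For fixed $x$ with $g(x)>0$ and dyadic $r$, the numbers $B$ form a geometric sequence, so
  $\sum_r\eta(x,r)\le C$. Apply Lemma~\ref{lem:moment} to the sets defining $\Theta_1(Q)$ and
  $\Theta_2(Q)$, substitute $u=gr^\alpha$, and sum over $Q$ and $r$.
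\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
  We verify \eqref{eq:goal} using Lemma~\ref{lem:split}, with $r\le1$.

  In case (I) the derivative $Df$ is bounded and H\"older continuous. Hence $S_2=0$ for large
  $\Lambda$, and $S_1<\infty$ if $\tau\le0$. If $\tau>0$, then \eqref{c1}, \eqref{c2} and the
  Sobolev embedding give $f\in W^{1+s,p}$, so $S_1<\infty$ by \eqref{eq:omega} for the pair
  $(s,p)$.

  Consider case (II). If $\gamma=0$ and $k\ge2$, then $\tau<m=\alpha q$. Thus $\alpha>s$ and
  \eqref{c3}, \eqref{c4} are strict, and we can decrease $\alpha$ slightly. So we assume that
  $\gamma>0$ or $k=1$. Put
  \[
    e=q\Big(1-\frac{k-1}{q^\sharp}\Big).
  \]
  Then $1<q-k+1\le e\le q$, and \eqref{c3} reads $\tau\le\alpha e$. If $\gamma>0$, then
  $A_1\in L^{q^\sharp}(U)$ by the Sobolev embedding and Lemma~\ref{lem:point}. So for every $k$
  H\"older's inequality yields
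  \begin{equation}\label{eq:holder}
    \int_UA_1^{k-1}g^e\,dx<\infty .
  \end{equation}

  \emph{The sum $S_1$.} If $(\alpha,q)=(s,p)$, then $\tau=\alpha q$ and \eqref{c3} forces $k=1$.
  Hence $Jb^p\le\omega^p$ and \eqref{eq:omega} applies. Otherwise $\tau<\alpha p$, and we
  choose $\tau'\ge\tau$ with $0<\tau'<\alpha p$ and $\tau'\le\alpha e$. Then
  \[
    \sum_{r\le1}r^{-\tau}b^p\le\sum_rr^{-\tau'}\min\Big\{1,\frac{gr^\alpha}{A_k}\Big\}^p
    \le C\Big(\frac g{A_k}\Big)^{\tau'/\alpha}\le C\Big(1+\frac{g^e}{A_k}\Big).
  \]
  As $J\le A_1^{k-1}A_k$, we get $S_1<\infty$ from \eqref{eq:holder}.

  \emph{The sum $S_2$.} Take $\Lambda=C_0+2$. If $\Theta(Q)>\Lambda$, then for $i=1$ or $i=2$
  we have $\Theta_i(Q)\ge1$ and $\Theta(Q)\le\Lambda\Theta_i(Q)$. Use \eqref{eq:d1} with $w=q$
  and \eqref{eq:d2} with $w=e+k-1\ge q$. Together with \eqref{eq:holder} they give
  $\sum_{r,Q}r^{a_i}\Theta_i(Q)^{t_i}<\infty$, where
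  \[
    a_1=m-\alpha q,\quad t_1=\frac{\sigma q}k,\qquad
    a_2=m-\alpha e,\quad t_2=\frac{\sigma(e+k-1)}k .
  \]
  By \eqref{c3} we have $a_1\le a_2\le m-\tau$. Next, $a_1=\gamma q$, and
  $a_2\le\gamma(e+k-1)$ because $m/q^\sharp\le\gamma$. Thus $a_i/t_i\le k\gamma/\sigma$, and
  \eqref{c4} gives $(m+2)a_i/t_i\le m-\tau$. So the number $N_i=\max\{1,(m+2)/t_i\}$ satisfies
  $N_ia_i\le m-\tau$ and $N_it_i\ge m+2$. For $r\le1$ and $\Theta_i(Q)\ge1$ it follows that
  \[
    r^{m-\tau}\Theta_i(Q)^{m+2}\le\big(r^{a_i}\Theta_i(Q)^{t_i}\big)^{N_i}.
  \]
  Since $N_i\ge1$, we conclude that $S_2<\infty$.
\end{proof}

\section{Finite integral curvature of $W^{1,q}$ manifolds}\label{sec:zero}

\begin{thm}\label{thm:zero}
  In case {\rm(III)} every compact manifold of class $W^{1,q}$ has finite energy $\E$.
\end{thm}

The exponent $p=m(m+1)$ needs a separate estimate. Its point is that the second inequality
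below contains only the first power of the gradient.

\begin{prop}\label{prop:carl}
  Let $p=m(m+1)$, $\diam F(U)\le1/8$ and $\Psi=M(J^{m+2}\mathbf 1_U)$. There are numbers
  $a_I\ge0$, indexed by the dyadic cubes $I\subseteq\R^m$ of side at most $1$, such that
  \[
    \E(F(U))\le C\sum_{I\cap U\ne\emptyset}a_I\fint_I\Psi
    \qquad\text{and}\qquad
    \sum_{I\subseteq I_0}a_I\le C\int_{I_0}(1+M|Df|)
  \]
  for every such cube $I_0$.
\end{prop}

\begin{proof}[Proof for $m=1$]
  It suffices to treat $\M_2$. We adapt an argument of Jones, presented in
  \cite[Chapter 3]{Pa}. Let $\Gamma=\graph f$ and $\mu=\HM^1|_{F(U)}$. For a dyadic cube
  $Q\subseteq\R^n$ of side $\ell(Q)$ put
  $\beta(Q)=\ell(Q)^{-1}\inf_L\sup_{\Gamma\cap3Q}\dist(\cdot,L)$, the infimum being over lines.
  Let $a_I$ be the sum of $\beta(Q)^2\ell(Q)$ over the cubes whose projection to the first axis
  is $I$. The traveling salesman theorem \cite{Jo,Ok} states that the sum of
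  $\beta(Q)^2\ell(Q)$ over all dyadic cubes, formed for a rectifiable arc, is at most $C(n)$
  times its length. Applied to $F(3I_0)$, it gives the second inequality.

  For $X\in\Gamma$ let $\beta_i(X)=\beta(Q)$, where $X\in Q$ and $\ell(Q)=2^{-i}$. Label a
  triple in $F(U)$ so that $|Y-X|\le|Z-X|\le|Y-Z|$, and let $|Z-X|\in(2^{-j-1},2^{-j}]$ and
  $|Y-X|\in(2^{-l-1},2^{-l}]$. There are points $Y_i\in\Gamma$ with $|Y_i-X|=2^{-i}$.
  Comparing successively the lines which join $X$ to $Z,Y_{j+1},\dots,Y_l,Y$, we get
  \[
    R(X,Y,Z)^{-2}\le C4^j\Big(\sum_{i=j}^l\beta_i(X)\Big)^2
    \le C4^j\sum_{i=j}^l2^{(i-j)/2}\beta_i(X)^2 .
  \]
  Hence
  \[
    \M_2(F(U))\le C\sum_{0\le j\le i}4^j2^{(i-j)/2}
    \int\beta_i(X)^2\mu(\Ball(X,2^{-j}))\,\mu(\Ball(X,2^{-i}))\,d\mu(X).
  \]
  Let $Q$ have side $2^{-i}$ and projection $I$, and put $h=\inf_I\Psi^{1/3}$. Then
  $\mu(Q)\le2^{-i}h$, and $\mu(\Ball(X,2^{-j}))\le C2^{-j}h$ for $X\in Q$ and $j\le i$. Summing
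  over $j$ and $Q$ gives the first inequality.
\end{proof}

\begin{proof}[Proof for $m\ge2$]
  We use a convex function of linear growth composed with a harmonic map, an idea familiar from
  Gundy's density of the area integral \cite{Gu}. Let $P_t$ be the Poisson semigroup,
  $\tilde f(x,t)=P_tf(x)$, $v(x,t)=P_tDf(x)$ and $v_j=v(\cdot,2^{-j})$. Write
  $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For $j\ge0$ and $r=2^{-j}$ define
  \begin{gather*}
    W_j(x)=\Ball(x,2r)\times[r/4,2r],\qquad d_j(x)=\sup_{W_j(x)}|v-v_j(x)|,\\
    V_j=\langle v_j\rangle,\qquad e_j=\sum_{i\ge0}2^{-i}d_{j+i},\qquad
    c_j=\frac{d_j^2}{(V_j+d_j)^{3/2}} .
  \end{gather*}

  \emph{Step 1. We show that}
  \begin{equation}\label{eq:step1}
    \E_p(F(U))\le C\int_U\Psi\sum_{j\ge0}\min\{1,e_j/V_j\}^2\,dx .
  \end{equation}
  Interior estimates give $r|\nabla v|\le Cd_j(x)$ on $\Ball(x,r)\times[r/2,r]$. So the function
  $h=\tilde f(\cdot,r)-r\partial_t\tilde f(\cdot,r)$ satisfies $|Dh-v_j(x)|\le Cd_j(x)$ on
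  $\Ball(x,r)$. Moreover $f-h=\int_0^rt\,\partial_t^2\tilde f\,dt$ and
  $|\partial_t^2\tilde f|=|\Delta_x\tilde f|\le C|\nabla v|$, so $|f-h|\le Cre_j$. Therefore
  \[
    |f(y)-f(x)-v_j(x)(y-x)|\le Cr\big(e_j(x)+e_j(y)\big)\qquad\text{for }|x-y|\le r .
  \]
  Consider a tuple $(F(x_i))_i$ with diameter in $(r/2,r]$. By symmetry we may assume that $e_j$
  is largest at $x=x_0$. Then $\DC\le Cr^{-1}\min\{1,e_j(x)\}$ by \eqref{eq:wedge}, and all $x_i$
  lie in
  \[
    S=\{y\in U\cap\Ball(x,r):|v_j(x)(y-x)|\le Cr(1+e_j(x))\}.
  \]
  We have $|S|\le Cr^m\zeta$, where $\zeta=\min\{1,(1+e_j(x))/V_j(x)\}$. By H\"older's inequality,
  and since $(m+1)^2/(m+2)\ge2$,
  \[
    \Big(\int_SJ\Big)^{m+1}\le Cr^{m(m+1)}\Psi(x)^{\frac{m+1}{m+2}}\zeta^2 .
  \]
  Finally $J\le\Psi^{1/(m+2)}$ a.e.\ on $U$, $p\ge2$, and
  $\min\{1,e_j\}\,\zeta\le2\min\{1,e_j/V_j\}$. This proves \eqref{eq:step1}.

  \emph{Step 2. We show that}
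  \begin{equation}\label{eq:step2}
    \min\{1,e_j/V_j\}^2\le C\sum_{i\ge0}2^{-i/4}c_{j+i}.
  \end{equation}
  Note that $V_{l+1}\le V_l+d_l$ for all $l$. Suppose that $d_{j+i}>2^{i/2}V_j$ for some $i$, and
  take the least such $i$. Then $V_{j+i}\le C2^{i/2}V_j\le Cd_{j+i}$, so
  $c_{j+i}\ge cd_{j+i}^{1/2}\ge c2^{i/4}$, and \eqref{eq:step2} holds. If there is no such $i$, then
  $1\le V_{j+i}+d_{j+i}\le C2^{i/2}V_j$ for all $i$. Hence $d_{j+i}\le C2^{i/2}V_jc_{j+i}^{1/2}$, and
  \eqref{eq:step2} follows from the Cauchy--Schwarz inequality.

  \emph{Step 3. The numbers $a_I$.} The function
  $\Phi(\xi)=\langle\xi\rangle-\langle\xi\rangle^{1/2}$ satisfies $0\le\Phi(\xi)\le|\xi|$ and
  $D^2\Phi(\xi)\ge\frac14\langle\xi\rangle^{-3/2}\,\mathrm{Id}$. By Taylor's formula,
  \begin{equation}\label{eq:breg}
    \Phi(\xi+\eta)-\Phi(\xi)-D\Phi(\xi)\eta
    \ge c\,\langle\xi\rangle^{-1/2}\frac{|\eta|^2}{\langle\xi\rangle+|\eta|} .
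  \end{equation}
  With $r=2^{-j}$ put
  \[
    \delta_j=P_{7r/8}\big(\Phi(v_{j+3})\big)-\Phi(v_j),\qquad
    o_j(z)=P_{7r/8}\big(|v_{j+3}-v_j(z)|\big)(z).
  \]
  We have $P_{7r/8}v_{j+3}=v_j$, and the right hand side of \eqref{eq:breg} is convex in $|\eta|$.
  So Jensen's inequality gives $\delta_j\ge c\,o_j^2(V_j+o_j)^{-3/2}$.

  Let $x,z$ lie in a dyadic cube $I$ of side $r$. For $(y,t)\in W_j(x)$ the Poisson kernel of
  $P_{t-r/8}$ at $y$ is at most $C$ times that of $P_{7r/8}$ at $z$. Hence $|v-v_j(z)|\le Co_j(z)$
  on $W_j(x)$, which gives $d_j(x)\le Co_j(z)$ and $V_j(z)\le V_j(x)+Co_j(z)$. As $d^2(V+d)^{-3/2}$
  increases with $d$, we obtain $c_j(x)\le C\delta_j(z)$. By \eqref{eq:step1} and
  \eqref{eq:step2}, the first inequality of the proposition holds with $a_I=\int_I\delta_j$.

  Let $I_0$ have side $2^{-j_0}$ and put $\rho=2^{1-j_0}$. For $j\ge j_0$ the functions
  $T_j=P_{\rho-2^{-j}}(\Phi(v_j))$ satisfy $0\le T_j\le P_\rho|Df|$ and
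  $T_{j+3}-T_j=P_{\rho-2^{-j}}\delta_j$. Thus for every $z\in I_0$
  \[
    \sum_{j\ge j_0}\fint_{I_0}\delta_j\le C\sum_{j\ge j_0}P_{\rho-2^{-j}}\delta_j(z)
    \le CP_\rho|Df|(z)\le CM|Df|(z).
  \]
  Integration over $z\in I_0$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
  Again we verify \eqref{eq:goal}. Let first $\tau<0$. Then $S_1\le C\int_UJ<\infty$. Put
  $\ell=m(m+2)/(m-\tau)>1$ and $h=J\mathbf 1_U$. Condition \eqref{c4} says that $k\ell\le q$, so
  $h\in L^\ell$. For $x\in\R^m$, the sum of $\Theta(Q)$ over those $Q\in\BB_r$ whose projection to
  $\R^m$ contains $x$ is at most $C\fint_{\Ball(x,r)}h\le C\min\{Mh(x),r^{-m/\ell}\}$. Therefore
  \[
    S_2\le C\int\sum_r\min\{r^{-\tau}(Mh)^{m+2},r^{-m}\}\,dx\le C\int(Mh)^\ell\,dx<\infty .
  \]

  Let now $\tau=0$. We may assume that $q=k(m+2)+1$. Then $J^{m+2}\mathbf 1_U$, $\Psi$ and $M\Psi$
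  belong to $L^{q'}$, where $q'=q/(q-1)$. Let $\Omega$ be the union of the unit dyadic cubes which
  meet $U$. For $\lambda>0$ apply the second inequality of Proposition~\ref{prop:carl} to the
  maximal cubes in $\Omega$ with $\fint_I\Psi>\lambda$. The first inequality then gives
  \[
    \E(F(U))\le C\int_0^\infty\int_{\Omega\cap\{M\Psi>\lambda\}}(1+M|Df|)\,dx\,d\lambda
    =C\int_\Omega M\Psi\,(1+M|Df|)\,dx<\infty . \qedhere
  \]
\end{proof}

\section{Construction of manifolds with infinite energy}\label{sec:ex}

\begin{thm}\label{thm:ex}
  If none of {\rm(I)}, {\rm(II)}, {\rm(III)} holds, then there is a compact manifold $\Sigma$ of
  class $W^{1+\alpha,q}$ with $\E_p(\Sigma)=\infty$. For $m=1$ also $\M_p(\Sigma)=\infty$.
\end{thm}

The last statement follows from $R^{-1}\ge4\DC$. It is enough to find a continuous, compactly
supported $f\in W^{1+\alpha,q}$ whose graph over a bounded set has infinite energy, since such a
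graph can replace a flat piece of a large smooth closed manifold. In particular, it is enough to
prove the following.
\begin{equation}\label{eq:block}
  \parbox{0.85\textwidth}{For each $\eps\in(0,1)$ there is a continuous $f\in W^{1+\alpha,q}$,
  supported in $[-\eps,\eps]^m$, with $\|f\|_\infty+[Df]_{\alpha,q}\le C\eps$, whose graph over
  $[-\eps,\eps]^m$ has energy at least $1$.}
\end{equation}
Indeed, one takes $\eps=2^{-j}$, translates the cubes to disjoint positions in a bounded set, and
adds the functions.

Components of $f$ which are not listed below are zero. Fix a smooth function $\chi$ which equals $1$
on $[-1,1]^m$ and is supported in $[-2,2]^m$. If $\psi$ is smooth and periodic, then the inequality
$[h]_{\alpha,q}\le C\|h\|_q^{1-\alpha}\|Dh\|_q^\alpha$ gives
\begin{equation}\label{eq:norm}
  \big[D\big(\chi(x/L)\psi(x^i/\lambda)\big)\big]_{\alpha,q}\le C(\psi)\lambda^{-\sigma}L^{m/q}
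  \qquad\text{for }0<\lambda\le L .
\end{equation}

\begin{lem}\label{lem:ripple}
  Let $0\le j<k$, $A\ge0$, $0<\delta\le1$ and $0<\lambda\le\ell$. Over any cube of side $\ell$ with
  edges parallel to the axes, the graph of $(Ax^1,\dots,Ax^j,\delta\lambda\sin(x^m/\lambda))$ has
  energy at least $c\,\delta^pA^j\lambda^{-\tau}\ell^m$.
\end{lem}

\begin{proof}
  As $j<m$, the graph is congruent to that of $\delta\lambda\sin(x^m/\lambda)$ over a box with
  sides at least $\lambda$ and volume at least $A^j\ell^m$. This box contains at least
  $cA^j(\ell/\lambda)^m$ disjoint cubes of side $\lambda$. For the graph of $\sin x^m$ over a unit
  cube, the integral of $\DC^p$ with respect to Lebesgue measure in the base is positive, and it is
  bounded below by periodicity. The map $(x,y)\mapsto(\lambda x,\delta\lambda y)$ multiplies $\DC$ by
  at least $\delta/\lambda$. So each cube of side $\lambda$ contributes at least
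  $c\,\delta^p\lambda^{m-\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
  If $0<\alpha=s$ and $q<p$, then \eqref{c2} fails, and so does \eqref{c3} when $\gamma\ge0$. If
  $\gamma=0<\alpha$, then \eqref{c3} and \eqref{c4} coincide. Hence the following six cases cover
  all possibilities.

  \medskip
  \emph{Case 1: $\alpha<s$, or $0<\alpha=s$ and $q>p$.} Here $p>2$ and $\alpha<1$. As in \cite{KS}
  we use a lacunary series. Let $f(x)=\varphi(x^1)$, cut off outside a large ball, where
  \[
    \varphi(t)=\sum_{j\ge1}c_j2^{-j\sigma}\cos(2^jt),\qquad
    c_j=\begin{cases}j^{-2}&\text{if }\alpha<s,\\ j^{-1/p}&\text{if }\alpha=s.\end{cases}
  \]
  Then $\varphi\in C^1$, $(c_j)\in\ell^q$ and
  $|\varphi'(t+h)-\varphi'(t)|\le2\sum_jc_j2^{-j\alpha}\min\{1,2^j|h|\}$. Thus
  $f\in W^{1+\alpha,q}$; for $\alpha>0$ use Young's inequality for sequences.

  Let $\lambda=2^{-j}$, $w_0=0$ and $w=(w_1,\dots,w_{m+1})\in(\R^m)^{m+1}$. The simplex with
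  vertices on the graph over the points $x+\lambda w_l$ has volume $\lambda^m|\Delta(x^1)|$, where
  $\Delta(t)=\sum_la_l(w)\varphi(t+\lambda w_l^1)$ and the $a_l(w)$ are cofactors depending only on
  $w$. Since $\cos x^1$ is not affine, there is a set $K$ of positive measure on which
  $|\sum_la_l(w)\cos w_l^1|\ge c$ and on which $\diam\{w_0,\dots,w_{m+1}\}$ stays in an interval of
  the form $(d,2d)$. The Fourier coefficient of $\Delta$ at frequency $2^j$ is
  $\frac12c_j\lambda^\sigma\sum_la_l(w)\exp(\mathrm iw_l^1)$, so
  $\|\Delta\|_{L^p(0,2\pi)}\ge c\,c_j\lambda^\sigma$ for $w\in K$. Integrate over $x\in[0,2\pi]^m$
  and $w\in K$. Different $j$ give disjoint sets of tuples, and $f$ is Lipschitz, so the energy is at
  least $c\sum_jc_j^p2^{j(s-\alpha)p}=\infty$.

  \medskip
  In the remaining cases we fix $\eps$ and prove \eqref{eq:block}.

  \emph{Case 2: $\gamma<0$ and \eqref{c2} fails.} This means that $m-\tau-\gamma p<0$. Take
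  $f=\eps\lambda^{1-\gamma}\chi(x/\lambda)\sin(x^m/\lambda)$. Then $[Df]_{\alpha,q}\le C\eps$ by
  \eqref{eq:norm}. By Lemma~\ref{lem:ripple} the energy is at least
  $c\,\eps^p\lambda^{m-\tau-\gamma p}$, which tends to infinity as $\lambda\to0$.

  \medskip
  \emph{Case 3: $\gamma\ge0$, $\alpha>0$ and \eqref{c3} fails.} For large $T$ put
  \[
    L=T^{-q/m},\qquad\ell=\min\{L,T^{-1/\sigma}\},\qquad\lambda=T^{-1/\alpha},\qquad
    A=T\ell^\alpha=T^{q/q^\sharp}.
  \]
  Then $\lambda\le\ell\le L$ and $A\ell\le1$. Let $\psi$ be smooth and $2$-periodic, with
  $\psi(t)=t$ for $|t|\le\frac12$, and let
  \[
    f(x)=\eps\chi(x/L)\big(A\ell\,\psi(x^1/\ell),\dots,A\ell\,\psi(x^{k-1}/\ell),\
    \lambda\sin(x^m/\lambda)\big).
  \]
  By \eqref{eq:norm} we have $\|f\|_\infty+[Df]_{\alpha,q}\le C\eps$. Up to a translation of the
  graph, Lemma~\ref{lem:ripple} applies with $j=k-1$ on at least $c(L/\ell)^m$ disjoint cubes of side
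  $\ell$. So the energy is at least
  \[
    c(\eps)A^{k-1}\lambda^{-\tau}L^m
    =c(\eps)\,T^{q\left(\frac{k-1}{q^\sharp}+\frac\tau{\alpha q}-1\right)}\longrightarrow\infty .
  \]

  \medskip
  \emph{Case 4: $\alpha q=m=\tau$ and $k\ge2$.} Let $h_L(x)=x^1\chi(x/L)$. The seminorm
  $[Dh_L]_{\alpha,q}$ does not depend on $L$. For any fixed $h\in C_c^\infty$,
  \[
    [D(h+h_L)]_{\alpha,q}^q\longrightarrow[Dh]_{\alpha,q}^q+[Dh_1]_{\alpha,q}^q
    \qquad\text{as }L\to0 .
  \]
  To see this, split the domain of integration into the part where all variables lie in
  $\Ball(0,\sqrt L)$ and the rest. The contribution of $h$ to the first part and that of $h_L$ to
  the second tend to zero. Hence for any $N$ we can choose $L_1>\dots>L_N$, with
  $L_j\le2^{-j}\eps$, so that $f^1=\eps N^{-1/q}\sum_jh_{L_j}$ satisfies
  $\|f^1\|_\infty+[Df^1]_{\alpha,q}\le C\eps$. Put $\lambda=L_N$ and
  $f^2=\eps\lambda\chi(x/\lambda)\sin(x^m/\lambda)$, which obeys the same bound. On
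  $[-\lambda,\lambda]^m$ we have $f^1=\eps N^{1-1/q}x^1$. By Lemma~\ref{lem:ripple} the energy is at
  least $c(\eps)N^{1-1/q}$, which tends to infinity with $N$.

  \medskip
  \emph{Case 5: $\gamma>0$ and \eqref{c4} fails.} For small $L$ put $N=L^{-\gamma/\sigma}$ and
  \[
    f(x)=\eps L\chi(x/L)\big(\sin(Nx^1/L),\dots,\sin(Nx^k/L)\big).
  \]
  Then $[Df]_{\alpha,q}\le C\eps$ by \eqref{eq:norm}. Fix $m+2$ small cubes in
  $(-1,1)^m\times(-\eps,\eps)^k$ such that $\DC\ge c(\eps)$ on their product, and dilate the graph by
  $1/L$. For large $N$, the part of the dilated graph in each cube projects along the axes
  $x^1,\dots,x^k$ onto an $m$-dimensional face of that cube with multiplicity at least
  $c(\eps)N^k$. So it has measure at least $c(\eps)N^k$. The energy of the original graph is
  therefore at least
  \[
    c(\eps)L^{m-\tau}N^{k(m+2)}=c(\eps)L^{m-\tau-k(m+2)\gamma/\sigma}\longrightarrow\infty .
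  \]

  \medskip
  \emph{Case 6: $\alpha=\tau=0$ and $q<k(m+2)+1$.} Let $N$ be a large integer and $b=3N$. Let $\psi$
  be the continuous function which equals $1$ on $[\frac13,\frac23]$, vanishes outside
  $[\frac13-\frac1b,\frac23+\frac1b]$, and is affine on the two remaining intervals. For
  $I=[z,z+|I|]$ put $\psi_I(t)=|I|\psi((t-z)/|I|)$. Let $\mathcal G_0=\{[0,1]\}$. To obtain
  $\mathcal G_{j+1}$, divide each $I\in\mathcal G_j$ into $b$ equal intervals and keep those $b-2$ on
  which $\psi_I$ is constant. Define
  \[
    \varphi=\sum_{j<N}\sum_{I\in\mathcal G_j}\psi_I .
  \]
  The sloping parts do not overlap, so $|\varphi'|\le3N$. Also $0\le\varphi\le2$. For $j<N$ the
  intervals of $\mathcal G_j$ have total length $(1-2/b)^j\ge\frac13$, and on each $I\in\mathcal G_j$
  the function $\varphi-\psi_I$ is within $2|I|/b$ of a constant.

  Fix $m+2$ small balls in $(0,1)^m$, one in $\{\frac13<x^1<\frac23\}$ and the others around affinely
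  independent points of $\{x^1<\frac14\}$. If $N$ is large, then $\DC\ge c$ for vertices over these
  balls on the graph of any function within $2/b$ of $\psi(x^1)$. Apply this, after rescaling, in each
  $b$-adic cube of side $b^{-j}$ in $[0,1]^m$ which lies over an interval of $\mathcal G_j$. The base
  points of the tuples so obtained have diameter in $[b^{-j}/12,\sqrt m\,b^{-j}]$, so different $j$
  give disjoint sets of tuples. Let $\mathcal T\subseteq(\R^m)^{m+2}$ be the union of these sets for
  $j<N$. Since $p=m(m+1)$, each cube contributes at least $cb^{-jm}$, and
  \begin{equation}\label{eq:david}
    \int_{\mathcal T}\DC\big((x_0,\varphi(x_0^1)),\dots,(x_{m+1},\varphi(x_{m+1}^1))\big)^p
    \,dx_0\cdots dx_{m+1}\ge cN .
  \end{equation}

  Next we increase the measure of the graph while hardly moving it. Let
  \[
    h_\lambda(x)=\chi(x)\Big[(\varphi(x^1),0,\dots,0)
    +12N\lambda\big(\sin(x^1/\lambda),\dots,\sin(x^k/\lambda)\big)\Big].
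  \]
  For small $\lambda$ we have $|h_\lambda|\le C$ and $|Dh_\lambda|\le CN$. The Jacobian of the graph
  map is at least $N^k$ on the part of $[0,1]^m$ where $|\cos(x^i/\lambda)|\ge\frac12$ for all
  $i\le k$. As $\lambda\to0$, the indicator of this part converges weakly to $(2/3)^k$, and $\DC$
  converges uniformly on $\mathcal T$. By \eqref{eq:david}, for small $\lambda$ the graph of
  $h_\lambda$ over $[0,1]^m$ has energy at least $c_1N^{k(m+2)+1}$, with $c_1$ independent of $N$.

  Finally let $f(x)=Lh_\lambda(x/L)$, where $c_1L^mN^{k(m+2)+1}=1$. Its graph has energy at least $1$,
  while $L\to0$ and $\|Df\|_q^q\le CN^qL^m\to0$ as $N\to\infty$. This proves \eqref{eq:block}.
\end{proof}

Theorems \ref{thm:frac}, \ref{thm:zero} and \ref{thm:ex} together prove the Theorem of the
introduction.

\begin{proof}[Proof of the Corollary]
  Let $(\alpha,q)=(s,p)$, so that $\gamma=(m-\tau)/p$. If $p>m(m+2)$, then (I) holds. If
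  $p\le m(m+2)$, then (II) holds exactly when $k=1$ and either $\tau=m$ or $\sigma p\ge m+2$. As
  $\sigma p=2p-m(m+1)$, the last inequality is automatic for $m\ge2$ and means $p\ge\frac52$ for $m=1$.

  To prove \eqref{eq:global}, let $k=1$ and $\sigma p\ge m+2$. Apply Lemma~\ref{lem:split} with $U=G$
  and $\Lambda=C_0+2$. Since $Jb^p\le\omega^p$, \eqref{eq:omega} gives $S_1\le C[Df]_{s,p}^p$. If
  $\Theta(Q)>\Lambda$, then $\Theta(Q)^{m+2}\le C\Theta_1(Q)^{\sigma p}$. So \eqref{eq:d1} with $w=p$
  and Lemma~\ref{lem:point} give $S_2\le C[Df]_{s,p}^p$.
\end{proof}

\begin{rem}\label{rem:small-q}
  Suppose that $q>1$ and $\sigma q<k$. Take
  $f=\eps\chi(x/L)(\sin(x^1/\lambda),\dots,\sin(x^k/\lambda))$ with $L^m=\lambda^{\sigma q}$. Then
  $[Df]_{\alpha,q}\le C\eps$, while the part of the graph where $f^1>\eps/2$ has measure at least
  $c(\eps)\lambda^{\sigma q-k}$, which is unbounded as $\lambda\to0$. Placing one vertex there and the
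  others on the flat part of the graph, we obtain \eqref{eq:block} for \emph{every} $p>0$. On the
  other hand, if $k/2<q<k$ and $\alpha$ is chosen with $\sigma q$ slightly below $k$, then the
  conditions in (II) hold for small $p$. So for $k\ge2$ the bound $q>k$ in the Theorem cannot be
  lowered.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bl} S. Blatt, \emph{A note on integral Menger curvature for curves},
Math. Nachr. \textbf{286} (2013), 149--159.

\bibitem{BK} S. Blatt and S. Kolasi\'nski, \emph{Sharp boundedness and regularizing effects of the
integral Menger curvature for submanifolds}, Adv. Math. \textbf{230} (2012), 839--852;
arXiv:1110.4786.

\bibitem{BH} B. Bojarski and P. Haj{\l}asz, \emph{Pointwise inequalities for Sobolev functions and
some applications}, Studia Math. \textbf{106} (1993), 77--92.

\bibitem{Dab} D. D\k{a}browski, \emph{Characterization of Sobolev--Slobodeckij spaces using curvature
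energies}, arXiv:1710.00263.

\bibitem{Dav} G. David, \emph{Une minoration de la norme de l'op\'erateur de Cauchy sur les graphes
lipschitziens}, Trans. Amer. Math. Soc. \textbf{302} (1987), 741--750.

\bibitem{DV} G. C. David and V. Vellis, \emph{Flatness, Menger curvature, and parametrization},
arXiv:2606.14013.

\bibitem{Gu} R. F. Gundy, \emph{The density of the area integral}, in: Conference on Harmonic
Analysis in Honor of Antoni Zygmund, Wadsworth, 1983, 138--149.

\bibitem{Jo} P. W. Jones, \emph{Rectifiable sets and the traveling salesman problem},
Invent. Math. \textbf{102} (1990), 1--15.

\bibitem{Ko} S. Kolasi\'nski, \emph{Geometric Sobolev-like embedding using high-dimensional
Menger-like curvature}, Trans. Amer. Math. Soc. \textbf{367} (2015), 775--811; arXiv:1205.4112.

\bibitem{KS} S. Kolasi\'nski and M. Szuma\'nska, \emph{Minimal H\"older regularity implying
finiteness of integral Menger curvature}, Manuscripta Math. \textbf{141} (2013), 125--147;
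arXiv:1111.1141.

\bibitem{LW} G. Lerman and J. T. Whitehouse, \emph{High-dimensional Menger-type curvatures. Part I:
Geometric multipoles and multiscale inequalities}, Rev. Mat. Iberoam. \textbf{27} (2011), 493--555.

\bibitem{MSZ} J. Mal\'y, D. Swanson and W. P. Ziemer, \emph{The co-area formula for Sobolev
mappings}, Trans. Amer. Math. Soc. \textbf{355} (2003), 477--492; arXiv:math/0112008.

\bibitem{MM} M. Marcus and V. J. Mizel, \emph{Transformations by functions in Sobolev spaces and
lower semicontinuity for parametric variational problems}, Bull. Amer. Math. Soc. \textbf{79}
(1973), 790--795.

\bibitem{Mu} T. Murai, \emph{Boundedness of singular integral operators of Calder\'on type. VI},
Nagoya Math. J. \textbf{102} (1986), 127--133.

\bibitem{Ok} K. Okikiolu, \emph{Characterization of subsets of rectifiable curves in $\R^n$},
J. London Math. Soc. (2) \textbf{46} (1992), 336--348.

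\bibitem{Pa} H. Pajot, \emph{Analytic capacity, rectifiability, Menger curvature and the Cauchy
integral}, Lecture Notes in Math. 1799, Springer, 2002.

\bibitem{SSvdM} P. Strzelecki, M. Szuma\'nska and H. von der Mosel, \emph{Regularizing and
self-avoidance effects of integral Menger curvature}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{9} (2010), 145--187.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis},
Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
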